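\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Var}{Var}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}

\title{A sharp S-matrix inequality in large even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The S-matrix theorem states that a nonsingular $n\times n$ matrix $A$ with
entries in $[0,1]$ satisfies
$\|A^{-1}\|_F^2\ge4n^2/(n+1)^2=4-8/n+O(n^{-2})$. This bound is never attained
in even order. We prove that, for all sufficiently large even $n$,
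\[
\|A^{-1}\|_F^2\ge\frac{8(n-1)}{2n+1}
+\frac4{n^2}\Bigl(1-\frac1{\sqrt{2n+1}}\Bigr)^2=4-\frac6n+O(n^{-2}),
\]
and we determine the cases of equality. They are binary cores of Barba
matrices, and they exist in infinitely many orders. We also improve the
S-matrix bound by an explicit term of order $1/n$ for every $n\ge4$ with
$n\not\equiv3\pmod4$. The proofs transfer congruences modulo four from sign
matrices to the whole cube by random rounding.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

We denote by $\|A\|_F$ the Frobenius norm of a real matrix, by $\|A\|_{\max}$
the largest modulus of an entry, and by $|\cdot|$ the Euclidean norm of a
vector. The all-ones vector is $\one$, and $J=\one\one^T$. A matrix
$S\in\{0,1\}^{n\times n}$ is an \emph{$S$-matrix} if
$SS^T=\frac{n+1}4(I+J)$. For $n>1$ this requires $n\equiv3\pmod4$.

In their work on optical masks, Sloane and Harwit \cite{SH} conjectured that
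\begin{equation}\label{eq:S}
\|A^{-1}\|_F^2\ge\frac{4n^2}{(n+1)^2}\,\|A\|_{\max}^{-2}
\end{equation}
for every nonsingular nonnegative matrix of order $n$, the extremal matrices
being the positive multiples of $S$-matrices. Cheng \cite{Cheng87} settled the
odd orders, and Drnov\v sek \cite{Drn} simplified his proof. Frankel and
Urschel \cite{FU} settled all $n\ge1000$. The conjecture was proved in full
by Zhang \cite{Zhang} and, independently, by Li \cite{Li}.

These results show that \eqref{eq:S} is strict when $n>1$ and
$n\not\equiv3\pmod4$. As Zhang points out, they do not determine the optimal
value in those orders. Our purpose is to find the inequality that replaces
\eqref{eq:S} in even order, together with the matrices that replace the
$S$-matrices.

Call $A\in\{0,1\}^{n\times n}$ a \emph{Barba core} if
\begin{equation}\label{eq:core}
AA^T=\frac n4(I+J)+\chi\chi^T,
\end{equation}
where $\chi\in\{0,1\}^n$ has exactly $\frac12(n+1-\sqrt{2n+1})$ nonzero
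entries. Such a matrix is obtained from a Barba matrix, that is, a sign matrix
$W$ of order $n+1$ with $WW^T=nI+J$, by the normalization that turns a Hadamard
matrix into an $S$-matrix. Put
\[
\lambda_n=\frac{8(n-1)}{2n+1}+\frac4{n^2}\Bigl(1-\frac1{\sqrt{2n+1}}\Bigr)^2
=4-\frac6n+\frac7{n^2}+O(n^{-5/2}).
\]

\begin{theorem}\label{thm:main}
There is a constant $n_0$ with the following property. Let $n\ge n_0$ be even,
or more generally $n\not\equiv3\pmod4$, and let $A\in\mathbb R^{n\times n}$ be
nonsingular with nonnegative entries. Then
\[
\boxed{\|A^{-1}\|_F^2\ge\lambda_n\,\|A\|_{\max}^{-2},}
\]
with equality exactly when $A$ is a positive multiple of a Barba core. Barba
cores exist in order $n=2p^2+2p$ for every odd prime power $p$.
\end{theorem}

The constant in \eqref{eq:S} is $4-8/n+O(n^{-2})$. Theorem~\ref{thm:main}
therefore lowers the coefficient $8$ to the optimal value $6$, and it solves
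the Sloane--Harwit minimization problem exactly in infinitely many even orders.
We have not computed $n_0$. The next theorem has no threshold.

\begin{theorem}\label{thm:all}
Let $n\ge4$, and let $A\in\mathbb R^{n\times n}$ be nonsingular with
nonnegative entries. Then
\[
\|A\|_{\max}^2\|A^{-1}\|_F^2>
\begin{cases}
4-\dfrac{20}{3n}+\dfrac4{n^2},&n\text{ even},\\[8pt]
4-\dfrac{28}{5n},&n\equiv1\pmod4.
\end{cases}
\]
In both cases the right-hand side is larger than $4n^2/(n+1)^2$.
\end{theorem}

In particular, Sections~\ref{sec:round} and~\ref{sec:all} contain a short proof
of the even-dimensional theorem of \cite{Li,Zhang} for $n\ge4$.

Several ingredients come from earlier work. The use of the slack in a trace
inequality to control the distance from a binary matrix is due to Frankel and
Urschel \cite{FU} and was refined by Li \cite{Li}. Zhang \cite{Zhang} splits off
the direction $\one$, uses the evenness of the Gram entries of a sign matrix to
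bound a spectral variance, and decomposes the inverse exactly. We use versions
of all three ideas. The congruence modulo four for inner products of sign
vectors is classical in the maximal determinant problem; see \cite{BEHO}. For
sign matrices, the optimality of Barba matrices under the inverse trace
criterion is also known \cite{Cheng80}. Our problem differs from that one in two
ways: the entries range over an interval, and one row and one column of the
inverse of the bordered matrix are not counted.

The argument has three parts, none of which uses a computer.
\begin{enumerate}
\item Random rounding turns congruences for one, two, and three sign vectors
into inequalities valid on the whole cube. The two-vector inequality gives
Theorem~\ref{thm:all}.
\item For $n\equiv2\pmod4$, Ehlich's determinant bound gives more than
Theorem~\ref{thm:main} requires.
\item For $n\equiv0\pmod4$, the three-vector inequality, applied to both rows
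and columns, shows that the shifted Gram matrix of a competitor is nearly of
rank one. We then reduce to a $2\times2$ matrix, with an error that is small
compared with the total defect, and conclude that the defect is zero.
\end{enumerate}

\section{The rounding lemma}\label{sec:round}

By homogeneity we assume from now on that $\|A\|_{\max}=1$. Put
\[
e=\frac{\one}{\sqrt n},\qquad P=I-ee^T,\qquad X=2A-J,\qquad
Z=\frac X{\sqrt n},\qquad H=ZZ^T-P.
\]
The entries of $X$ lie in $[-1,1]$. With respect to
$\mathbb R^n=\mathbb Re\oplus e^\perp$, write
\[
Z=\begin{pmatrix}\gamma&\beta^T\\ \alpha&M\end{pmatrix},\qquad
H=\begin{pmatrix}b&h^T\\ h&H_0\end{pmatrix},
\]
and set
\[
x=|\alpha|^2,\qquad y=|\beta|^2,\qquad g=\gamma^2,\qquad q=x+y+g,\qquad
T=MM^T-I.
\]
Then
\begin{equation}\label{eq:blocks}
b=y+g,\qquad h=M\beta+\gamma\alpha,\qquad H_0=T+\alpha\alpha^T.
\end{equation}
We measure the distance of $X$ from a sign matrix by
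\[
\delta_i=\sum_j(1-X_{ij}^2),\qquad
\delta=\frac1n\sum_i\delta_i=n-\|Z\|_F^2,
\]
and we define $\Sigma$ by
\begin{equation}\label{eq:Sigma}
1+\Sigma=2\delta+\|H\|_F^2=2\delta+b^2+2|h|^2+\|H_0\|_F^2.
\end{equation}
Finally, let
\[
v_i=\frac1{\sqrt n}\prod_jX_{ij},\qquad \theta=e^Tv,\qquad R=H-vv^T,\qquad
|R|_1=\frac1n\sum_{i,j}|R_{ij}|.
\]
Transposing $A$ exchanges $\alpha$ and $\beta$, replaces $M$ by $M^T$, and
preserves $\gamma$ and $\delta$. We write $\Sigma'$ and $R'$ for the values of
$\Sigma$ and $R$ belonging to $A^T$.

\begin{lemma}\label{lem:round}
If $n$ is even, then $\Sigma\ge0$. If $n\equiv1\pmod4$, then $\Sigma\ge1-3/n$.
If $n\equiv0\pmod4$, then $1-\delta\le|v|^2\le1$ and
\begin{gather}
2|R|_1\le\Sigma,\qquad
\tfrac12\|R\|_F^2\le\Sigma\le\tfrac32\|R\|_F^2+14\delta,\label{eq:pair}\\
3\|H_0\|_F^2+4|h|^2+2b+b^2+6\delta\ge3,\label{eq:triple}\\
nx+\delta\ge1-\theta^2,\qquad n(x+g)+\delta\ge2(1-\theta).\label{eq:rows}
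\end{gather}
\end{lemma}

\begin{proof}
Choose a row index $i$ uniformly at random, and then a vector
$\epsilon\in\{\pm1\}^n$ whose coordinates are independent with means
$X_{i1},\dots,X_{in}$. Let $(i_k,\epsilon_k)$, $k=1,2,3$, be independent copies
of this pair. Let $\pi_k$ be the product and $\rho_k$ the sum of the coordinates
of $\epsilon_k$. For $k<l$ put
\[
\xi_{kl}=\langle\epsilon_k,\epsilon_l\rangle+1-n[i_k=i_l],
\]
where the bracket is $1$ if $i_k=i_l$ and $0$ otherwise. Below, ``conditional''
means conditional on $i_1,i_2,i_3$.

The conditional mean of $\xi_{12}$ is $nH_{i_1i_2}$, and its conditional
variance is $\sum_j(1-X_{i_1j}^2X_{i_2j}^2)\le\delta_{i_1}+\delta_{i_2}$. Hence
\begin{equation}\label{eq:second}
1+\Sigma-2\delta\le\E\xi_{12}^2\le1+\Sigma.
\end{equation}
The conditional mean of $\pi_1$ is $\sqrt n\,v_{i_1}$, and its conditional
variance is $1-nv_{i_1}^2\le\delta_{i_1}$. Thus $\E\pi_1=\theta$ and
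$1-\delta\le|v|^2\le1$.

A sum of $n$ signs with product $\pi$ is congruent to $n-1+\pi$ modulo $4$. If
$n$ is even, then $\xi_{12}$ is odd, so $\Sigma\ge0$. If $n\equiv1\pmod4$, then
$\xi_{12}\equiv1+\pi_1\pi_2\pmod4$ when $i_1\ne i_2$, and $\xi_{12}$ is odd
when $i_1=i_2$. Therefore $\xi_{12}^2\ge2+2\pi_1\pi_2-3[i_1=i_2]$, and
$1+\Sigma\ge2+2\theta^2-3/n$.

Now let $n\equiv0\pmod4$. Then $\eta=\xi_{12}-\pi_1\pi_2$ is divisible by $4$.
Since $\xi_{12}^2-1=\eta^2+2\pi_1\pi_2\eta$, we have
\[
2|\eta|\le\tfrac12\eta^2\le\xi_{12}^2-1\le\tfrac32\eta^2.
\]
The conditional mean of $\eta$ is $nR_{i_1i_2}$. Both $\xi_{12}$ and
$\pi_1\pi_2$ have conditional variance at most $\delta_{i_1}+\delta_{i_2}$, so
that of $\eta$ is at most $4(\delta_{i_1}+\delta_{i_2})$. Hence
$\E|\eta|\ge|R|_1$ and $\|R\|_F^2\le\E\eta^2\le\|R\|_F^2+8\delta$. With
\eqref{eq:second}, this proves \eqref{eq:pair}.

Next put $\zeta=\xi_{12}+\xi_{13}-\xi_{23}$. Since
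$\pi_1\pi_2+\pi_1\pi_3-\pi_2\pi_3\in\{1,-3\}$, we have $\zeta\equiv1\pmod4$,
and so
\[
\zeta^2+2\zeta\ge3.
\]
The conditional mean of $\zeta$ has expectation $b$ and second moment
\[
3\|H\|_F^2-2|He|^2=3\|H_0\|_F^2+4|h|^2+b^2.
\]
The conditional covariance of $\xi_{12}$ and $\xi_{13}$ is
$\sum_j(1-X_{i_1j}^2)X_{i_2j}X_{i_3j}$, whose expectation is nonnegative. The
other two covariances have the same expectation, and the three enter the
variance of $\zeta$ with signs $+,-,-$. The expected conditional variance of
$\zeta$ is therefore at most $6\delta$, and \eqref{eq:triple} follows.

Finally, $\E\rho_1=\sqrt n\,\gamma$ and $\E\rho_1^2=n(x+g)+\delta$. From
$\rho_k\equiv\pi_k-1\pmod4$ we obtain
\begin{equation}\label{eq:rho}
|\rho_1-\rho_2|\ge|\pi_1-\pi_2|,\qquad|\rho_1|\ge1-\pi_1.
\end{equation}
Squaring and taking expectations gives $\Var\rho_1\ge1-\theta^2$ and
$\E\rho_1^2\ge2(1-\theta)$, which is \eqref{eq:rows}.
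\end{proof}

\section{Explicit bounds: $n\ge4$, $n\not\equiv3\pmod4$}\label{sec:all}

Put
\[
\widetilde A=\frac2{\sqrt n}A=Z+\sqrt n\,ee^T,\qquad
\cE=\|\widetilde A^{-1}\|_F^2-(n-2),
\]
so that
\begin{equation}\label{eq:excess}
\|A^{-1}\|_F^2=4-\frac8n+\frac{4\cE}n.
\end{equation}
Let $F(t)=t^2/(1+t)$. If $K$ is symmetric of order $n-1$ and $I+K$ is positive
definite, then
\begin{equation}\label{eq:F}
\tr(I+K)^{-1}=n-1-\tr K+\tr F(K),\qquad \tr F(K)\ge F(\|K\|_F).
\end{equation}
The inequality holds because no eigenvalue of $K$ exceeds $\|K\|_F$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The lower right block of $\widetilde A\widetilde A^T$ is $I+H_0$. Put
\[
f=(I+H_0)^{-1}h\in e^\perp,\qquad s=|Z^T(e-f)|^2=b-h^T(I+H_0)^{-1}h.
\]
The Schur complement of that block is the minimum of
$|\widetilde A^T(e-\tilde f)|^2$ over $\tilde f\in e^\perp$. Taking
$\tilde f=f$ shows that it is at most $(\sqrt n+\sqrt s)^2$. By block
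inversion,
\[
\|\widetilde A^{-1}\|_F^2\ge\tr(I+H_0)^{-1}+\frac1{(\sqrt n+\sqrt s)^2}.
\]
Let $t_0=\|H_0\|_F$ and $c=\delta+b+F(t_0)$. Since $\tr H_0=1-\delta-b$,
\eqref{eq:F} gives
\begin{equation}\label{eq:oneside}
\cE\ge c+\frac1{(\sqrt n+\sqrt s)^2}\ge c+\frac1n-\frac{2\sqrt s}{n^{3/2}}.
\end{equation}

We also have $|h|^2\le(1+t_0)(b-s)$, so \eqref{eq:Sigma} yields
\[
1+\Sigma+2s\le2\delta+2b+(b+t_0)^2.
\]
With $w=t_0/(1+t_0)=t_0-F(t_0)$, we have $\delta+b\le c-w^2$ and
$(b+t_0)^2\le(c+w)^2\le2c^2+2w^2$. Consequently
\begin{equation}\label{eq:c}
\boxed{1+\Sigma+2s\le2c+2c^2.}
\end{equation}

Let $n\ge4$ be even, and suppose that $\cE\le\frac13+\frac1n$. Then
\eqref{eq:oneside} gives $c\le\frac13+\frac14\sqrt s$. Using
$\frac56\sqrt s\le\frac1{10}+\frac{125}{72}s$, we find
\[
2c+2c^2\le\frac89+\frac56\sqrt s+\frac s8<1+2s.
\]
This contradicts \eqref{eq:c}, since $\Sigma\ge0$.

Let $n\ge5$ with $n\equiv1\pmod4$, and suppose that $\cE\le\frac35$. Then
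$s\le b\le\cE<1$, and $c\le\frac35-\ell$ with
$\ell=(1-\sqrt s)/n\in[0,\frac15]$. Hence
\[
2c+2c^2\le\frac{48}{25}-4\ell\le\frac{48}{25}-\frac3n+\frac{4s}n
<2-\frac3n+2s.
\]
This contradicts \eqref{eq:c}, since $\Sigma\ge1-3/n$.

The two bounds now follow from \eqref{eq:excess}. The constant in \eqref{eq:S}
corresponds to $\cE=(3n+2)/(n+1)^2$. This equals
$\frac{14}{25}<\frac13+\frac14$ at $n=4$, and it is less than $3/n$ in general,
which proves the last assertion.
\end{proof}

\section{The asymptotic setup}\label{sec:setup}

Let $\theta_n=2/(1+\sqrt{2n+1})$, the positive root of
$n\theta_n^2=2(1-\theta_n)$. By \eqref{eq:excess}, the value
$\|A^{-1}\|_F^2=\lambda_n$ corresponds to
\begin{equation}\label{eq:En}
\cE_n=\frac{n+4-2\theta_n}{2n+1}=\frac12+\frac7{4n}+o\Bigl(\frac1n\Bigr).
\end{equation}

Throughout Sections~\ref{sec:setup}--\ref{sec:zero}, the matrix $A$ runs through
a sequence of nonsingular matrices, normalized as in Section~\ref{sec:round},
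with $n\to\infty$ and $\cE\le1$. Asymptotic notation refers to this sequence. In
particular, $o(D)$ denotes a quantity whose modulus is at most
$\varepsilon_nD$ for large $n$, where $\varepsilon_n\to0$. Such a quantity
vanishes when $D=0$.

By \eqref{eq:oneside}, applied to $A$ and $A^T$, we have $x,y,g\le1$. Put
\[
m=\sqrt n+\gamma,\qquad\text{so that}\qquad
\widetilde A=\begin{pmatrix}m&\beta^T\\ \alpha&M\end{pmatrix}.
\]
The lower right block of $\widetilde A^{-1}$ is the inverse of
$\widetilde M=M-\alpha\beta^T/m$. Hence $\|\widetilde M^{-1}\|_F^2\le n-1$, while
$\|\widetilde M\|_F\le\sqrt n+1/m$. The $n-1$ singular values $\sigma_i$ of
$\widetilde M$ thus satisfy $\sum_i(\sigma_i-\sigma_i^{-1})^2=O(1)$. Since
$\|M-\widetilde M\|_F\to0$, the matrix $M$ is invertible for large $n$, and
$M$ and $M^{-1}$ are bounded in operator norm.

With $d=m-\beta^TM^{-1}\alpha=\sqrt n+O(1)$, block inversion gives
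\[
\widetilde A^{-1}=\begin{pmatrix}0&0\\0&M^{-1}\end{pmatrix}
+\frac1d\begin{pmatrix}1\\-M^{-1}\alpha\end{pmatrix}
\begin{pmatrix}1&-\beta^TM^{-1}\end{pmatrix}.
\]
Since $\tr T=1-\delta-q$, it follows from \eqref{eq:F} that
\begin{equation}\label{eq:exact}
\begin{aligned}
\cE={}&\delta+q+\tr F(T)+\frac{2\alpha^TM^{-T}M^{-1}M^{-T}\beta}d\\
&+\frac{(1+|M^{-1}\alpha|^2)(1+|M^{-T}\beta|^2)}{d^2}.
\end{aligned}
\end{equation}

\section{Large dimensions: $n\equiv2\pmod4$}\label{sec:two}

We use Ehlich's bound \cite{Ehlich}, which is also proved in \cite{BEHO}, in its
asymptotic form. For sign matrices $W$ of order $N\equiv3\pmod4$, as
$N\to\infty$,
\[
(\det W)^2\le(C+o(1))(N-3)^{N-7}N^7,\qquad C=\frac{4\cdot11^6}{7^7}.
\]
The determinant is affine in each entry, so the bound also holds for matrices
with entries in $[-1,1]$.

\begin{proposition}\label{prop:two}
If $n\equiv2\pmod4$ along the sequence, then
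\[
\liminf\cE\ge3-\log C=0.847\ldots.
\]
\end{proposition}

\begin{proof}
The matrix
$\left(\begin{smallmatrix}1&\one^T\\ \one&-X\end{smallmatrix}\right)$ has order
$n+1$ and determinant $(-2)^n\det A$. Ehlich's bound therefore gives
$(\det\widetilde A)^2\le(C\exp(-2)+o(1))\,n$. Let
$\sigma_1\ge\dots\ge\sigma_n$ be the singular values of $\widetilde A$. Since
$\sigma_1\ge m\ge\sqrt n-1$ and $\sigma^{-2}\ge1-\log\sigma^2$, we obtain
\[
\cE\ge\sum_{i\ge2}\sigma_i^{-2}-(n-2)
\ge1-\log\frac{(\det\widetilde A)^2}{\sigma_1^2}\ge3-\log C-o(1).\qedhere
\]
\end{proof}

\section{Large dimensions: $n\equiv0\pmod4$}\label{sec:zero}

This section proves the following statement, whose hypotheses are assumed
throughout.

\begin{proposition}\label{prop:zero}
Suppose that $n\equiv0\pmod4$ and $\cE\le\cE_n$ along the sequence. Then $A$ is
a Barba core for all large $n$ in the sequence.
\end{proposition}

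\subsection{Convergence to rank one}

\begin{lemma}\label{lem:global}
The quantities $\delta,q,\Sigma,\Sigma',\theta$ and $\|T-vv^T\|_F$ tend to zero.
Here $T$ is extended by zero on $\mathbb Re$.
\end{lemma}

\begin{proof}
Let $t=\|T\|_F$. By \eqref{eq:exact} and \eqref{eq:F},
\begin{equation}\label{eq:budget}
\delta+q+F(t)\le\tfrac12+o(1),
\end{equation}
and in particular $t\le1+o(1)$. By \eqref{eq:blocks},
\[
\|H_0\|_F\le t+x,\qquad|h|\le\sqrt{(1+t)y}+\sqrt{gx}.
\]
Insert these bounds in \eqref{eq:triple}, and average the result with the
corresponding inequality for $A^T$. This gives
\[
\begin{aligned}
3\le{}&3t^2+6\delta+(3+5t)(x+y)+2g+\bigl[2(x+y)^2+3g(x+y)+g^2\bigr]\\
&+8\sqrt{(1+t)gxy}-4xy.
\end{aligned}
\]
The bracket is at most $2q^2$. By the arithmetic--geometric mean inequality,
\[
8\sqrt{(1+t)gxy}-4xy\le(1+5t)g+\frac{12-4t}{1+5t}\,xy
\le(1+5t)g+\frac{3-t}{1+5t}\,q^2.
\]
Therefore
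\begin{equation}\label{eq:global}
3\le3t^2+6\delta+(3+5t)q+\frac{5+9t}{1+5t}\,q^2.
\end{equation}

Pass to any subsequence along which $(t,q,\delta)$ converges, and use the same
letters for the limits. By \eqref{eq:budget}, we have $t\le1$ and
\[
\delta+q\le Q:=\frac12-F(t)=\frac{(1-t)(1+2t)}{2(1+t)}.
\]
Thus \eqref{eq:global} implies $\Psi(q)\ge0$, where
\[
\Psi(z)=3t^2+6(Q-z)+(3+5t)z+\frac{5+9t}{1+5t}\,z^2-3.
\]
This function is convex, and its values at the ends of $[0,Q]$ are
\[
\Psi(0)=-\frac{3t^2(1-t)}{1+t},\qquad
\Psi(Q)=-\frac{(1-t)^2(1+15t+22t^2+4t^3)}{4(1+t)^2(1+5t)}.
\]
It follows that $(t,q,\delta)$ is $(1,0,0)$ or $(0,0,\frac12)$.

In both cases $\|H-T\|_F\to0$ by \eqref{eq:blocks}, and $\Sigma,\Sigma'\to0$ by
\eqref{eq:Sigma}. Hence $\|H-vv^T\|_F\to0$ by \eqref{eq:pair}. This gives
$t=\lim|v|^2\ge1-\delta$, which excludes the second case. Finally,
$\theta^2=b-e^TRe\to0$.
\end{proof}

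\subsection{Reduction to a $2\times2$ matrix}

Let $\kappa$ be the largest eigenvalue of $T$, and put $\sigma=\sqrt{1+\kappa}$.
Choose unit vectors $u,u'\in e^\perp$ with $Mu'=\sigma u$ and $M^Tu=\sigma u'$.
Write
\[
T=\kappa uu^T+T_2,\qquad\alpha=\alpha_1u+\alpha_2,\qquad
\beta=\beta_1u'+\beta_2,
\]
where $\alpha_2\perp u$ and $\beta_2\perp u'$, and put $r=\|T_2\|_F$. Define the
total defect
\[
D=\delta+r^2+|\alpha_2|^2+|\beta_2|^2+\Sigma+\Sigma'.
\]
Lemma~\ref{lem:global} gives $\kappa\to1$ and $D\to0$. We also put
\[
\tau=\tfrac14(\Sigma+2e^TRe)+\tfrac14(\Sigma'+2e^TR'e).
\]
By \eqref{eq:pair}, both summands are nonnegative and $\tau=O(D)$.

\begin{lemma}\label{lem:trace}
We have
\begin{gather}
\kappa=1-q+\tau-\delta-\tfrac12r^2+o(D),\label{eq:kappa}\\
\Sigma\le4\tau+2(y-g)+o(q+D),\qquad
\Sigma'\le4\tau+2(x-g)+o(q+D).\label{eq:Sigmabound}
\end{gather}
\end{lemma}

\begin{proof}
Put $k=u^THu=\kappa+\alpha_1^2$. Write $h=h_1u+h_2$, where
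\[
h_1=\sigma\beta_1+\gamma\alpha_1,\qquad h_2=M\beta_2+\gamma\alpha_2\perp u.
\]
All singular values of $M$ other than $\sigma$ are $1+O(r)$. Hence
\begin{equation}\label{eq:pieces}
\begin{aligned}
|h_2|^2&=|\beta_2|^2+o(D),\\
\|H_0\|_F^2&=k^2+2\alpha_1^2|\alpha_2|^2+\|T_2+\alpha_2\alpha_2^T\|_F^2
=k^2+r^2+o(D).
\end{aligned}
\end{equation}

Decompose $v=\theta e+au+w$ with $w\perp e,u$. Then $a^2=k-u^TRu\to1$. The
component of $Hu=av+Ru$ orthogonal to $e$ and $u$ is $\alpha_1\alpha_2$, so
$|aw|\le|\alpha_1\alpha_2|+\|R\|_F$. By Lemma~\ref{lem:round},
\begin{equation}\label{eq:w}
|w|^2=O(D),\qquad a^2=1-\theta^2+O(D).
\end{equation}
Computing $(Pv)^THe$ in two ways gives
\[
ah_1+w^Th_2=\theta(a^2+|w|^2)+(Pv)^TRe.
\]
The coordinates of $Pv$ have modulus at most $2/\sqrt n$, so the last term has
modulus at most $2|R|_1\le\Sigma$. Thus $h_1=\theta a+O(D)$. Also
$b=\theta^2+e^TRe=\theta^2+O(D)$. Since $\theta\to0$, we conclude that
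\begin{equation}\label{eq:h1}
h_1^2=\theta^2(1-\theta^2)+o(D),\qquad b^2=\theta^4+o(D).
\end{equation}

Substituting \eqref{eq:pieces} and \eqref{eq:h1} into \eqref{eq:Sigma} gives
\[
k^2=(1-\theta^2)^2+\Sigma-2\delta-2|\beta_2|^2-r^2+o(D),
\]
and hence
\[
k=1-\theta^2+\tfrac12\Sigma-\delta-|\beta_2|^2-\tfrac12r^2+o(D).
\]
Since $\kappa+q=k+b+|\alpha_2|^2$, it follows that
\[
\kappa+q=1+\tfrac12\Sigma+e^TRe-\delta-\tfrac12r^2
+|\alpha_2|^2-|\beta_2|^2+o(D).
\]
Averaging with the same formula for $A^T$ proves \eqref{eq:kappa}.

Finally, $h_1^2\le2y+o(q)$, so \eqref{eq:h1} gives $\theta^2\le2y+o(q+D)$. Now
$\Sigma=(\Sigma+2e^TRe)+2(\theta^2-b)$ yields the first inequality in
\eqref{eq:Sigmabound}. The second follows by transposition.
\end{proof}

Let $\Phi(x,y,g;m)$ be the squared Frobenius norm of the inverse of
\begin{equation}\label{eq:model}
\begin{pmatrix}m&-\sqrt y\\ \sqrt x&\sqrt{2-q}\end{pmatrix},
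\qquad q=x+y+g.
\end{equation}
Explicitly,
\begin{equation}\label{eq:Phi}
\Phi(x,y,g;m)=\frac{m^2+2-g}{\bigl(m\sqrt{2-q}+\sqrt{xy}\bigr)^2}
=\frac{1+(2-g)/m^2}{\bigl(\sqrt{2-q}+\sqrt{xy}/m\bigr)^2}.
\end{equation}

\begin{lemma}\label{lem:model}
We have
\begin{equation}\label{eq:local}
\boxed{\cE\ge\Phi(x,y,g;m)+\tfrac14(\tau+\delta+r^2)-o(D).}
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega=\sqrt{2-q}$ and $z=\alpha_1\beta_1$. We have
$\tr F(T)=F(\kappa)+r^2+o(D)$. Moreover $F'(1)=\frac34$ and
$q+F(1-q)=\omega^{-2}$. Hence \eqref{eq:kappa} gives
\[
\delta+q+\tr F(T)=\omega^{-2}+\tfrac34\tau+\tfrac14\delta+\tfrac58r^2+o(D).
\]
It also gives $\sigma=\omega+O(D)$. The four numbers
\[
\beta^TM^{-1}\alpha,\qquad\alpha^TM^{-T}M^{-1}M^{-T}\beta,\qquad
|M^{-1}\alpha|^2,\qquad|M^{-T}\beta|^2
\]
therefore differ by $O(D)$ from $z/\omega$, $z/\omega^3$, $x/\omega^2$ and
$y/\omega^2$, respectively. As $d\to\infty$, the last two terms of
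\eqref{eq:exact} differ by $o(D)$ from
\[
G(z)=\frac{2z}{\omega^3(m-z/\omega)}
+\frac{(1+x/\omega^2)(1+y/\omega^2)}{(m-z/\omega)^2}.
\]
Both summands of $G$ increase with $z$ on $[-1,1]$, and $z\ge-\sqrt{xy}$.
Block inversion of \eqref{eq:model} shows that
$\omega^{-2}+G(-\sqrt{xy})=\Phi(x,y,g;m)$, and the lemma follows.
\end{proof}

\subsection{Absorbing the error}

We use \eqref{eq:local} twice. The first use determines the scale of $x,y,g$.
At that scale the error $o(D)$ is dominated by the positive terms.

\begin{lemma}\label{lem:absorb}
The numbers $nx$, $ny$ and $ng$ tend to $1$. There is a constant $c_0>0$ such
that, for large $n$,
\begin{equation}\label{eq:absorbed}
\cE\ge\Phi(x,y,g;m)+c_0D.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Sigmabound} and $|\alpha_2|^2+|\beta_2|^2\le q$, we have
$D=O(q+\tau+\delta+r^2)$. By \eqref{eq:Phi},
\[
\Phi(x,y,g;m)=\frac12+\frac q4+\frac1n+o\Bigl(q+\frac1n\Bigr).
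\]
Comparing \eqref{eq:local} with \eqref{eq:En}, we obtain
\[
n(q+\tau+\delta+r^2)\le3+o(1).
\]
On the other hand, \eqref{eq:rows} for $A$ and $A^T$ gives
\[
nx,\ ny\ge1-o(1),\qquad n(x+g),\ n(y+g)\ge2-o(1).
\]
Since $q=x+(y+g)=y+(x+g)$, it follows that $nx,ny,ng\to1$ and $n\tau\to0$.
Returning to \eqref{eq:Sigmabound}, we see that $n\Sigma\to0$ and
$n\Sigma'\to0$.

The coordinates of $e$ and $v$ have modulus at most $1/\sqrt n$. Hence
\[
|Re|^2,\ |Rv|^2\le n|R|_1^2\le\tfrac14n\Sigma^2=o(D).
\]
In the notation of the proof of Lemma~\ref{lem:trace}, we have
$aRu=Rv-\theta Re-Rw$, so $|Ru|^2=o(D)$ by \eqref{eq:w}. The identity
$He=\theta v+Re$ gives $|h_2|\le|\theta w|+|Re|$. Thus $|\beta_2|^2=o(D)$ by
\eqref{eq:pieces}, and $|\alpha_2|^2=o(D)$ by transposition.

The compression of $R$ to $\{e,u\}^\perp$ is $T_2+\alpha_2\alpha_2^T-ww^T$.
Together with the bounds on $Re$ and $Ru$, this gives $\|R\|_F^2=r^2+o(D)$. By
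\eqref{eq:pair},
\[
\Sigma\le\tfrac32r^2+14\delta+o(D),
\]
and the same holds for $\Sigma'$. Consequently $D=O(\delta+r^2)$, and
\eqref{eq:local} implies \eqref{eq:absorbed}.
\end{proof}

\subsection{The exact minimum}

Put
\[
x_*=\frac{1-\theta_n^2}n,\qquad g_*=\frac{(1-\theta_n)^2}n,\qquad
q_*=2x_*+g_*,
\]
so that $x_*+g_*=\theta_n^2$. Let
\[
\varphi(x,y,g)=\Phi(x,y,g;\sqrt n+\sqrt g),\qquad
\Delta=|x-x_*|+|y-x_*|+|g-g_*|.
\]
We first check that
\begin{equation}\label{eq:value}
\varphi(x_*,x_*,g_*)=\cE_n.
\end{equation}
With $\nu=\sqrt{(1-\theta_n)/2}$, the equation for $\theta_n$ gives
\[
\sqrt n=\frac{2\nu}{\theta_n},\qquad\sqrt{g_*}=\theta_n\nu,\qquad
x_*=\frac{\theta_n^2(1+\theta_n)}2,\qquad\sqrt{2-q_*}=(2+\theta_n)\nu.
\]
The first fraction in \eqref{eq:Phi} then has numerator $n+4-2\theta_n$ and
denominator $(2/\theta_n-1)^2=2n+1$, as required.

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
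For large $n$, both $(x,y,g)$ and $(x_*,x_*,g_*)$ lie in the cube
$[\frac1{2n},\frac2n]^3$. On this cube, and for $|m-\sqrt n|\le1$, the second
fraction in \eqref{eq:Phi} gives
\[
\frac{\partial}{\partial m}\log\Phi=-\frac{4+o(1)}{n^{3/2}}+O(n^{-2})<0.
\]
Hence
\begin{equation}\label{eq:sign}
\Phi(x,y,g;\sqrt n+\gamma)\ge\varphi(x,y,g),
\quad\text{strictly if }\gamma<0.
\end{equation}
When $m=\sqrt n+\sqrt g$, the functions $(2-g)/m^2$ and $\sqrt{xy}/m$ and their
partial derivatives in $x,y,g$ are $O(n^{-1/2})$ on the cube. All three partial
derivatives of $\varphi$ are therefore $\frac14+o(1)$, uniformly on the cube. By
\eqref{eq:value},
\begin{equation}\label{eq:linear}
\varphi(x,y,g)=\cE_n+\tfrac14(q-q_*)+o(\Delta).
\end{equation}

We now bound $q-q_*$ from below. Since
$\theta^2=b-e^TRe\le y+g+\Sigma/2$, we have
\[
\theta^2-\theta_n^2\le\Delta+D,\qquad
\theta-\theta_n\le\frac{\theta^2-\theta_n^2}{2\theta_n}
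\le\frac{\Delta+D}{2\theta_n}.
\]
As $n\theta_n\to\infty$, \eqref{eq:rows} shows that $x-x_*$ and
$(x+g)-(x_*+g_*)$ are at least $-o(\Delta+D)$. By transposition, so are $y-x_*$
and $(y+g)-(x_*+g_*)$. These four numbers have sum $2(q-q_*)$, and their moduli
have sum at least $2\Delta/3$. Hence
\[
q-q_*\ge\tfrac13\Delta-o(\Delta+D).
\]
Combining this with \eqref{eq:absorbed}, \eqref{eq:sign} and \eqref{eq:linear}
gives
\[
\boxed{\cE\ge\cE_n+\tfrac1{12}\Delta+c_0D-o(\Delta+D).}
\]
Since $\cE\le\cE_n$, we must have $\Delta=D=0$ for large $n$. The strict case of
\eqref{eq:sign} then shows that $\gamma>0$.

It remains to identify $A$. Since $\delta=\Sigma=0$, the matrix $X$ is a sign
matrix and $R=0$. Thus
\[
XX^T=nI-J+\pi\pi^T,\qquad\pi=\sqrt n\,v\in\{\pm1\}^n.
\]
Also $\theta^2=b=\theta_n^2$. The second inequality in \eqref{eq:rows} reads
$2(1-\theta_n)\ge2(1-\theta)$, so $\theta=\theta_n$ and that inequality is an
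equality. By \eqref{eq:rho}, the $i$th row sum of $X$ has modulus $1-\pi_i$.
The mean row sum is $\sqrt n\,\gamma=1-\theta_n$, which is also the mean of
these moduli. No row sum is therefore negative, and
\[
X\one=2\chi,\qquad\chi=\tfrac12(\one-\pi)\in\{0,1\}^n.
\]
The vector $\chi$ has $\frac n2(1-\theta_n)=\frac12(n+1-\sqrt{2n+1})$ nonzero
entries. Finally,
\[
4AA^T=XX^T+2\chi\one^T+2\one\chi^T+nJ=n(I+J)+4\chi\chi^T,
\]
which is \eqref{eq:core}.
\end{proof}

\section{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that, in arbitrarily large orders $n\not\equiv3\pmod4$, there are
normalized matrices with $\cE\le\cE_n$ that are not Barba cores. We may assume
that these orders lie in one residue class modulo $4$. Since $\cE_n\to\frac12$,
the class $1$ is excluded by the bound $\cE>\frac35$ of Section~\ref{sec:all},
and the class $2$ by Proposition~\ref{prop:two}. The class $0$ is excluded by
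Proposition~\ref{prop:zero}. Hence, for $n\ge n_0$, every normalized matrix other
than a Barba core has $\cE>\cE_n$.

Now let $A$ be a Barba core, and put $k=\one^T\chi$. The matrix
$\widetilde A\widetilde A^T=I+J+\frac4n\chi\chi^T$ is the identity on
$\{\one,\chi\}^\perp$. On the span of $\one$ and $\chi$, its trace and
determinant are
\[
n+2+\frac{4k}n=n+4-2\theta_n,\qquad n+1+\frac{4k(n+1-k)}n=2n+1.
\]
Thus $\cE=\cE_n$.

For existence, let $p$ be an odd prime power and $n=2p^2+2p$. Brouwer
\cite{Brouwer} constructed a symmetric $2$-$(n+1,p^2,p(p-1)/2)$ design. If $N$
is its incidence matrix, then $W=J-2N$ satisfies $WW^T=nI+J$. Index the rows and
columns by $0,\dots,n$ so that $W_{00}=1$, and put
\[
A_{ij}=\tfrac12(1-W_{ij}W_{i0}W_{0j})\qquad(1\le i,j\le n).
\]
The same expression vanishes when $j=0$, so a direct expansion gives
\[
4(AA^T)_{ij}=n+n[i=j]+(1-W_{i0})(1-W_{j0}).
\]
This is \eqref{eq:core} with $\chi_i=N_{i0}$, and $\chi$ has
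$p^2=\frac12(n+1-\sqrt{2n+1})$ nonzero entries.
\end{proof}

Two questions remain open. The first is whether Theorem~\ref{thm:main} holds for
every even $n\ge4$. Below $n_0$ we have proved only Theorem~\ref{thm:all}.

The second is to find the optimal coefficient of $1/n$ within each of the classes
$n\equiv1,2\pmod4$. For $n\equiv2$, Proposition~\ref{prop:two} gives
$\|A^{-1}\|_F^2\ge4-4.62/n$ for normalized matrices of large order. For
$n\equiv1$, the coefficient lies between $4$ and $28/5$. Indeed, if $n$ is a
prime power, the Paley matrix $Q$ of the quadratic character satisfies $Q\one=0$
and $QQ^T=nI-J$, so $A=\frac12(J+Q)$ has $\|A^{-1}\|_F^2=4-4/n+4/n^2$.

\end{document}
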